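\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}

\title{\bf An elementary proof that very generic divisors\\ have zero geometric defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a transcendental entire curve in a projective manifold carrying a very ample line bundle $L$. Using density currents, Huynh and Vu showed that a very generic divisor of $L$ has zero defect of truncation $1$ with respect to $f$. We deduce their theorem from one determinant identity, Jensen's formula and the lemma on the logarithmic derivative. The argument also bounds the degrees of the exceptional hypersurfaces.
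\end{abstract}

\noindent\textbf{\textit{Keywords:}} holomorphic curve, geometric defect, Second Main Theorem, interpolation.

\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 32H30, 30D35.

\section{Introduction}

Let $X$ be a complex projective manifold, $L$ a very ample line bundle on $X$, and $f:\C\to X$ a non-constant holomorphic curve. Given the zero divisor $D$ of a section of $L$, with $f(\C)\not\subset D$, one wants to compare the number of points of $f^{-1}(D)$ with the growth of $f$. For $r>1$ and $1\le m\le\infty$, the \emph{counting function of truncation $m$} and the \emph{characteristic function} are
\[
N_f^{[m]}(r,D):=\int_1^r\sum_{|z|<t}\min\{m,\ord_z f^*D\}\,\frac{dt}{t},
\qquad
T_f(r):=\int_1^r\frac{dt}{t}\int_{|z|<t}f^*\omega_L,
\]
where $\omega_L$ is a positive Chern form of $L$. We write $N_f$ for $N_f^{[\infty]}$. The curve is \emph{transcendental} (not rational) exactly when $T_f(r)/\log r\to\infty$.

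The First Main Theorem gives $N_f(r,D)\le T_f(r)+O(1)$. Hence the \emph{geometric defect}
\[
\delta_f^{[1]}(D):=\liminf_{r\to\infty}\Big(1-\frac{N_f^{[1]}(r,D)}{T_f(r)}\Big)
\]
lies in $[0,1]$. In the opposite direction, for a linearly non-degenerate curve in $\P^n$ and hyperplanes $D_1,\dots,D_q$ in general position, Cartan \cite{Cartan} proved that
\[
(q-n-1)\,T_f(r)\le\sum_{j=1}^qN_f^{[n]}(r,D_j)+O(\log T_f(r)+\log r)
\]
off a set of finite measure. Truncation $1$ is conjectured to suffice when $f$ is algebraically non-degenerate. For $n=2$, Duval and Huynh \cite{DH} treated curves that cluster on an algebraic curve, and a recent preprint of Guo, Hou and Xie \cite{GHX} gives a Second Main Theorem with truncation $1$ on all projective surfaces. In arbitrary dimension, Huynh and Vu \cite[Th.~1.1]{HV} established the first assertion of the following theorem. Our purpose is to give a short proof of it. The second assertion comes with the proof.

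\begin{theorem}\label{th-main}
Let $L$ be a very ample line bundle on a complex projective manifold $X$, put $E:=H^0(X,L)$ and $n:=\dim\P(E)$, and let $f:\C\to X$ be a transcendental holomorphic curve. Then $\delta_f^{[1]}(D)=0$ for all divisors $D\in\P(E)$ outside a countable union of proper algebraic subsets.

More precisely, for each integer $d\ge1$ there is a hypersurface $Z_d\subset\P(E)$ of degree at most $d+1$ such that every $D\notin Z_d$ satisfies $f(\C)\not\subset D$ and
\[
\delta_f^{[1]}(D)\le\frac{2n}{d+2n}.
\]
\end{theorem}

The proof in \cite{HV}, which is the only earlier one we know, lifts $f$ to the projectivized tangent bundle. It then shows that the lift almost misses very generic members of a family of submanifolds of codimension $2$ \cite[Th.~1.2]{HV}. It relies on the density currents of Dinh and Sibony \cite{DS}, Siu's semi-continuity theorem, $dd^c$-closed currents on a blowup and McQuillan's tautological inequality, and it treats $n=1$ separately by Cartan's theorem. None of these tools is needed here. In particular, we neither use nor reprove \cite[Th.~1.2]{HV}.

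Theorem \ref{th-main} will follow from an inequality for suitably placed hyperplanes. Let $S_d$ be the space of homogeneous polynomials of degree $d$ in $a=(a_0,\dots,a_n)$, where $a\neq0$ is viewed as the coefficient vector of a hyperplane $D_a\subset\P^n$. Thus $\dim S_d=\binom{d+n}{n}$. For $d\ge1$, put
\begin{equation}\label{eq-kq}
k:=\dim S_{d-1},\qquad q:=2\dim S_d-k,\qquad\text{so that}\qquad\frac kq=\frac{d}{d+2n}.
\end{equation}
Write a non-constant curve $f:\C\to\P^n$ as $[F_0:\dots:F_n]$, where the $F_i$ are entire functions without common zeros. Each $z\in\C$ gives two elements of $S_1$, namely
\[
\ell_z(a):=\sum_{i=0}^nF_i(z)\,a_i,\qquad \ell'_z(a):=\sum_{i=0}^nF_i'(z)\,a_i.
\]
Since $f$ is non-constant, we can fix $z_0$ such that $\ell_{z_0}$ and $\ell'_{z_0}$ are linearly independent. Set
\[
I_d:=\ell_{z_0}S_d+\ell'_{z_0}S_d\subset S_{d+1}.
\]

\begin{theorem}\label{th-smt}
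Let $f:\C\to\P^n$ be a non-constant holomorphic curve, and let $d,k,q,I_d$ be as above. Let $b_1,\dots,b_q\in\C^{n+1}\setminus\{0\}$ be such that no non-zero element of $I_d$ vanishes at all of them. Then no $D_{b_j}$ contains $f(\C)$, and
\begin{equation}\label{eq-smt}
k\,T_f(r)\le\sum_{j=1}^qN_f^{[1]}(r,D_{b_j})+O(\log T_f(r)+\log r)
\end{equation}
as $r\to\infty$ outside a set of finite Lebesgue measure.
\end{theorem}

For $n=1$ we have $k=q-2$, the hypothesis says that the points $D_{b_j}$ are distinct, and \eqref{eq-smt} is Nevanlinna's Second Main Theorem.

Let us explain the idea. For fixed $z$, the quotient $\ell'_z/\ell_z$ is a rational function of $a$ whose denominator represents the point $f(z)$. Its values at $b_1,\dots,b_q$ are logarithmic derivatives in $z$, so they have only simple poles. We recover the denominator from these values by rational interpolation, but we look for a numerator and a denominator of degree $d$ instead of $1$. The solution is then unique only up to a common factor in $S_{d-1}$. As a result, the minors of the linear system return the \emph{$k$-th powers} of the coordinates of $f$. So $q$ logarithmic derivatives control $k\,T_f$, and $k/q\to1$ as $d\to\infty$.

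Several ingredients are borrowed. The analytic step follows Cartan \cite{Cartan}, with an interpolation determinant in place of the Wronskian. It is also an instance of the principle that a negatively twisted logarithmic jet differential not vanishing along $f$ yields an estimate with truncation $1$; see Huynh, Vu and Xie \cite[Th.~3.1]{HVX}. The linear system is that of Cauchy's rational interpolation (see \cite{Kieffer} for related height estimates in one variable), and Lemma \ref{le-det} is in essence Cayley's determinant of a Koszul complex \cite[App.~A]{GKZ}. Hypersurfaces of the dual space that pass through given points and contain a linear subspace of codimension $2$ appear in the work of Dolgachev and Kapranov \cite{DK} on jumping lines of logarithmic bundles. That tangency is a condition of codimension $2$ is already the starting point of \cite{HV}. No result of these works is used below.

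Section \ref{sec-det} contains the linear algebra. Theorem \ref{th-smt} is proved in Section \ref{sec-smt}, and Theorem \ref{th-main} is deduced from it in Section \ref{sec-main}.

\section{Interpolation determinants}\label{sec-det}

Fix $n,d\ge1$, and let $k,q$ be given by \eqref{eq-kq}.

\begin{lemma}\label{le-dim}
If $x,y\in S_1$ are linearly independent, then $\dim(xS_d+yS_d)=q$.
\end{lemma}

\begin{proof}
As $x$ and $y$ are coprime, $xS_d\cap yS_d=xyS_{d-1}$. So the dimension is $2\dim S_d-k$.
\end{proof}

Fix $b_1,\dots,b_q\in\C^{n+1}$. For $x,y\in S_1$, consider the linear map
\[
\Phi_{x,y}:S_d\oplus S_d\to\C^q,\qquad (A,B)\mapsto\big(x(b_j)A(b_j)-y(b_j)B(b_j)\big)_{1\le j\le q}.
\]
For $0\le i\le n$, let $\tau_i$ be the linear operator on polynomials that sends a monomial $M$ to $M/a_i$ if $a_i$ divides $M$, and to $0$ otherwise. Define $\Delta_i(x,y)$ to be the determinant of
\begin{equation}\label{eq-map}
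S_d\oplus S_d\to\C^q\oplus S_{d-1},\qquad(A,B)\mapsto\big(\Phi_{x,y}(A,B),\,\tau_iB\big),
\end{equation}
with respect to the monomial bases and the standard basis of $\C^q$. Both spaces have dimension $q+k$. The matrix has the following shape.
\begin{itemize}
\item[$(*)$] For $j\le q$, each entry of the $j$-th row is a constant multiple of $x(b_j)$ or of $y(b_j)$. The last $k$ rows are constant.
\end{itemize}
Moreover, replacing $y$ by $y-tx$ amounts to composing \eqref{eq-map} with $(A,B)\mapsto(A+tB,B)$, which has determinant $1$. Hence
\begin{equation}\label{eq-shear}
\Delta_i(x,y)=\Delta_i(x,y-tx)\qquad(t\in\C).
\end{equation}

Here is the key identity.

\begin{lemma}\label{le-det}
Suppose that $x=\sum x_ia_i$ is non-zero and that $\Phi_{x,y}$ is surjective. Then there is a number $c\neq0$ such that $\Delta_i(x,y)=c\,x_i^k$ for all $0\le i\le n$.
\end{lemma}

\begin{proof}
The $k$ pairs $(yM,xM)$, where $M$ runs over the monomials of degree $d-1$, are linearly independent and lie in the kernel of $\Phi_{x,y}$. Choose preimages under $\Phi_{x,y}$ of the $q$ standard basis vectors of $\C^q$. These preimages, followed by the $k$ pairs, form a basis of $S_d\oplus S_d$ that does not depend on $i$. Passing to this basis multiplies all the determinants $\Delta_i(x,y)$ by the same non-zero number. The matrix of \eqref{eq-map} becomes
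\[
\begin{pmatrix}\mathrm{Id}_q&0\\ *&R_i\end{pmatrix},
\]
where $R_i$ is the matrix of the endomorphism of $S_{d-1}$ given by
\[
M\mapsto\tau_i(xM)=x_iM+\sum_{m\neq i}x_m\,a_m\,\tau_iM.
\]
Every non-zero term of the last sum has smaller degree in $a_i$ than $M$. So this endomorphism is triangular when the monomials are ordered by their degree in $a_i$, and $\det R_i=x_i^k$.
\end{proof}

\section{Proof of Theorem \ref{th-smt}}\label{sec-smt}

Let $\mu_r$ be the rotation-invariant probability measure on the circle $|z|=r$, and put $\|F\|:=\max_i|F_i|$. We use two classical facts; see \cite[Ch.~1, 2]{Hayman} and \cite{NW}.

\smallskip
\noindent\emph{Jensen's formula.} For an entire function $h\not\equiv0$, and for the curve $f$, one has
\begin{equation}\label{eq-jensen}
\int\log|h|\,d\mu_r=\int_1^r\sum_{|z|<t}\ord_zh\,\frac{dt}{t}+O(1),
\qquad
\int\log\|F\|\,d\mu_r=T_f(r)+O(1).
\end{equation}

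\noindent\emph{The lemma on the logarithmic derivative.} Let $g\not\equiv0$ be a quotient of two linear combinations of the $F_i$. Its Nevanlinna characteristic is at most $T_f(r)+O(1)$, and so
\begin{equation}\label{eq-lld}
\int\log\big(1+|g'/g|\big)\,d\mu_r=O(\log T_f(r)+\log r)
\end{equation}
as $r\to\infty$ outside a set of finite Lebesgue measure.

\smallskip
Now let $f$ and $b_1,\dots,b_q$ satisfy the hypotheses of Theorem \ref{th-smt}. Put $u_j(z):=\ell_z(b_j)$, so that $u_j'(z)=\ell_z'(b_j)$. Evaluation at $b_1,\dots,b_q$ is an injective map $I_d\to\C^q$, hence a bijective one by Lemma \ref{le-dim}. It follows that $\Phi_{\ell_z,\ell'_z}$ is surjective for $z=z_0$, and therefore for all $z$ near $z_0$. In particular, none of its $q$ components is zero. Thus $u_j\not\equiv0$, that is, $f(\C)\not\subset D_{b_j}$. Put $g_j:=u_j/u_1$.

\begin{proposition}\label{pro-W}
There are an entire function $W\not\equiv0$ and a constant $C$ such that
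\begin{equation}\label{eq-zeros}
\ord_zW\ge\sum_{j=1}^q\big(\ord_zu_j-\min\{1,\ord_zu_j\}\big)
\end{equation}
for every $z\in\C$, and, away from the zeros of $u_1\cdots u_q$,
\begin{equation}\label{eq-size}
|W|\,\|F\|^k\le C\prod_{j=1}^q|u_j|\,\big(1+|g_j'/g_j|\big).
\end{equation}
\end{proposition}

\begin{proof}
The functions $W_i(z):=\Delta_i(\ell_z,\ell'_z)$ are entire. By Lemma \ref{le-det}, they do not all vanish at $z_0$, and $W_iF_m^k=W_mF_i^k$ for all $i,m$ near $z_0$, hence on all of $\C$. Since the $F_i$ have no common zero, the quotients $W_i/F_i^k$ on the open sets $\{F_i\neq0\}$ glue to an entire function $W\not\equiv0$ with
\[
W_i=WF_i^k\qquad(0\le i\le n).
\]

Given $z\in\C$, choose $i$ with $F_i(z)\neq0$. Then $\ord_zW=\ord_zW_i$. Both $u_j$ and $u_j'$ have order at least $\ord_zu_j-\min\{1,\ord_zu_j\}$ at $z$. By $(*)$, so does every entry in the $j$-th row of the determinant $W_i$. This gives \eqref{eq-zeros}.

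Next, apply \eqref{eq-shear} with $t=u_1'(z)/u_1(z)$ and expand the determinant using $(*)$. For every $i$ we get
\[
|W|\,|F_i|^k=|W_i|\le C\prod_{j=1}^q\Big(|u_j|+\Big|u_j'-\frac{u_1'}{u_1}\,u_j\Big|\Big)=C\prod_{j=1}^q|u_j|\,\big(1+|g_j'/g_j|\big),
\]
where $C$ does not depend on $z$. Taking the maximum over $i$ gives \eqref{eq-size}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-smt}]
Take logarithms in \eqref{eq-size} and integrate against $\mu_r$. By \eqref{eq-jensen} and \eqref{eq-lld}, outside a set of finite measure,
\[
\int\log|W|\,d\mu_r+k\,T_f(r)\le\sum_{j=1}^qN_f(r,D_{b_j})+O(\log T_f(r)+\log r).
\]
By \eqref{eq-jensen} and \eqref{eq-zeros},
\[
\int\log|W|\,d\mu_r\ge\sum_{j=1}^q\big(N_f(r,D_{b_j})-N_f^{[1]}(r,D_{b_j})\big)-O(1).
\]
Subtracting yields \eqref{eq-smt}.
\end{proof}

\section{Proof of Theorem \ref{th-main}}\label{sec-main}

A basis of $E$ embeds $X$ in $\P^n$ and identifies $\P(E)$ with the space of hyperplanes. This preserves the counting functions and changes $T_f$ by a bounded term. So we may take $X=\P^n$ and $L=\mathcal O(1)$. The resulting curve may be degenerate, which Theorem \ref{th-smt} allows.

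Fix $d\ge1$, and let $\mathcal B$ be the set of $a\in\C^{n+1}\setminus\{0\}$ such that $f(\C)\not\subset D_a$ and
\[
\delta_f^{[1]}(D_a)>\frac{2n}{d+2n}=1-\frac kq,
\qquad\text{that is,}\qquad
\limsup_{r\to\infty}\frac{N_f^{[1]}(r,D_a)}{T_f(r)}<\frac kq.
\]
We claim that some non-zero $P\in I_d$ vanishes on $\mathcal B$. If not, the evaluations at the points of $\mathcal B$ span the dual space of $I_d$, which has dimension $q$ by Lemma \ref{le-dim}. So the evaluations at some $b_1,\dots,b_q\in\mathcal B$ form a basis of it, and Theorem \ref{th-smt} applies to these points. Divide \eqref{eq-smt} by $T_f(r)$ and let $r\to\infty$ outside the exceptional set. Since $f$ is transcendental, the error term tends to $0$, and we obtain the contradiction
\[
k\le\sum_{j=1}^q\limsup_{r\to\infty}\frac{N_f^{[1]}(r,D_{b_j})}{T_f(r)}<k.
\]
This proves the claim.

Put $Z_d:=\{P=0\}\subset\P(E)$, a hypersurface of degree at most $d+1$. If $f(\C)\subset D_a$, then $\ell_{z_0}(a)=\ell'_{z_0}(a)=0$, so $P(a)=0$ as well. Hence every $D\notin Z_d$ satisfies $f(\C)\not\subset D$ and $\delta_f^{[1]}(D)\le2n/(d+2n)$. Letting $d\to\infty$, we conclude that $\delta_f^{[1]}(D)=0$ for every $D\notin\bigcup_{d\ge1}Z_d$. \qed

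\end{document}
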